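\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}

\title{Inverting the Kervaire classes on the odd-primary Adams--Novikov $E_2$ page}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime. We compute the localization of the Adams--Novikov $E_2$ page for the sphere at each Kervaire class $\theta_j$, $j\geq 1$. It is the Farrell--Tate cohomology of the Morava stabilizer group of height $p-1$, a Laurent ring on two generators tensored with an exterior algebra on $p$ generators. The same ring is obtained by inverting any non-nilpotent class of positive filtration whose Thom reduction is nilpotent. As an application, we show that the $\beta_1$-periodic $E_2$ page is the sum of a free module of rank $2^p$ and a torsion module. We determine the growth rate of the latter using a Cartan--Eilenberg spectral sequence. In particular, unlike the $\alpha_1$-periodic $E_2$ page at $p=2$, the $\beta_1$-periodic $E_2$ page is not a finitely generated ring.
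\end{abstract}

\maketitle

\section{Introduction}

The Adams and Adams--Novikov $E_2$ pages for the sphere are too complicated to describe completely, but they contain non-nilpotent elements, and one can try to compute the result of inverting such an element. On the Adams $E_2$ page, inverting the class $a_0$ that detects $p$ gives $\F_p[a_0^{\pm1}]$ \cite{MM}. On the Adams--Novikov $E_2$ page at $p=2$, Andrews and Miller \cite{AM} proved
\[
\alpha_1^{-1}\Ext_{BP_*BP}(BP_*,BP_*)\cong \F_2[\alpha_1^{\pm1},\alpha_3,\alpha_4]/(\alpha_4^2),
\]
and used this to compute the $\eta$-periodic motivic stable stems over $\mathbb C$.

At an odd prime the role of $\alpha_1$ is played by $\beta_1$, which corresponds to the class $b_{10}$ on the Adams $E_2$ page. Belmont \cite{Bel1} compared three constructions of a Cartan--Eilenberg spectral sequence for non-normal extensions in order to study the $b_{10}$-localization, and applied them at $p=3$ in \cite{Bel2}. Her description of the $E_2$ term requires a flatness condition that fails for $p\geq5$. In this paper we work at all odd primes, and mainly on the Adams--Novikov $E_2$ page.

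Put $k=\F_p$, and for a $BP_*BP$-comodule $M$ write $H^{s,t}(M)=\Ext^{s,t}_{BP_*BP}(BP_*,M)$. For $j\geq0$, the \emph{Kervaire class} $\theta_j\in H^{2,2p^{j+1}(p-1)}(BP_*)$ is represented by the cobar cocycle $\frac1p d(t_1^{p^{j+1}})$. It has order $p$. Up to a unit, $\theta_0$ is $\beta_1$, and $\theta_j$ is $\beta_{p^j/p^j}$ modulo other $\beta$-elements \cite[\S5.4]{green}. We will compare $H^*(BP_*)$ with two other rings.
\begin{enumerate}
\item Let $P=k[t_1,t_2,\dots]$ be the algebra of dual reduced powers. The \emph{Thom reduction} is the map $\rho:H^*(BP_*)\to\Ext_P(k,k)$, whose target is a summand of the Adams $E_2$ page. It sends $\theta_j$ to $\pm b_{1j}$.
\item Let $E$ be Morava $E$-theory of height $p-1$, let $\m$ be its maximal ideal, and let $\G$ be the extended stabilizer group. There is a map $H^*(BP_*)\to H^*(\G;E_*)$, and a further map to Farrell--Tate cohomology $\widehat H^*(\G;E_*)$. Ravenel \cite{Rav78} used restriction to a subgroup $C_p\subset\G$ to detect all monomials in the $\theta_j$.
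\end{enumerate}
Our main result says that, once a Kervaire class $\theta_j$ with $j\geq1$ is inverted, the map to Farrell--Tate cohomology is an isomorphism.

\begin{theorem}\label{main}
Let $p$ be odd, and let $x\in H^{s,t}(BP_*)$ be a class with $s>0$ such that $\rho(x)$ is nilpotent. For every finitely presented comodule $M$, the map
\[
x^{-1}H^*(M)\longrightarrow x^{-1}H^*(\G;E_*\otimes_{BP_*}M)
\]
is an isomorphism. If $x$ is not nilpotent, then $x^{-1}H^*(BP_*)\cong\widehat H^*(\G;E_*)$.

These hypotheses hold for $x=\theta_j$ when $j\geq1$. Thus there is a ring isomorphism
\[
\theta_j^{-1}\Ext_{BP_*BP}(BP_*,BP_*)\cong k[\beta^{\pm1},\Delta^{\pm1}]\otimes \Lambda(\alpha,a_0,\dots,a_{p-2}),
\]
where the bidegrees $(s,t)$ are
\[
|\alpha|=(1,2p-2),\quad |\beta|=(2,2p(p-1)),\quad |\Delta|=(0,2p(p-1)^2),\quad |a_i|=(1,2p(p-1)i).
\]
\end{theorem}

The calculation of $\widehat H^*(\G;E_*)$ is due to Symonds \cite{Sym}, building on Hopkins and Miller. What we prove is that this ring is a localization of the $E_2$ page for the sphere. In particular, each of its classes comes from the sphere after multiplication by a power of $\theta_1$, and the kernel of the detection map is exactly the $\theta_1$-power torsion.

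\begin{corollary}\label{nilp}
A class of positive filtration in $H^*(BP_*)$ is nilpotent if and only if its images in $\Ext_P(k,k)$ and in $H^*(C_p;E_*/\m)$ are nilpotent.
\end{corollary}

The class $\beta_1$ is not covered by Theorem \ref{main}, because $b_{10}$ is not nilpotent. To measure what remains, we compute a localization over $P$. Let $D=k[t_1]/(t_1^p)$. Let $\Lambda=\Lambda(h_{m0},h_{m1}:m\geq2)$ be the exterior algebra on classes of bidegree $|h_{mi}|=(1,2p^i(p^m-1))$. Make $\Lambda$ a $D$-comodule algebra by setting $\psi(h_{m+1,0})=1\otimes h_{m+1,0}+t_1\otimes h_{m1}$ for $m\geq2$ and letting the other generators be primitive.

\begin{theorem}\label{infinite}
For every odd prime there is an isomorphism of bigraded $k[b_{10}^{\pm1}]$-modules
\[
b_{10}^{-1}\Ext_P(k,k[t_1^p])\cong b_{10}^{-1}\Ext_D(k,\Lambda)\otimes k[b_{20}]\otimes k[b_{m1}:m\geq2],
\]
where $|b_{mi}|=(2,2p^{i+1}(p^m-1))$.
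\end{theorem}

At $p=3$ this is another form of a theorem of Belmont \cite{Bel2}. To state its consequence for the sphere, put $\lambda=\theta_1/\beta_1$, and use the degree $u=t-p(p-1)s$, for which $u(\beta_1)=0$.

\begin{corollary}\label{beta}
As a $k[\beta_1^{\pm1},\lambda]$-module, $\beta_1^{-1}H^*(BP_*)$ is the direct sum of a free module of rank $2^p$ and its $\lambda$-power torsion submodule. The rank $r(N)$ over $k[\beta_1^{\pm1}]$ of its part in degrees $u\leq N$ satisfies
\[
\log r(N)=\Theta\big((\log N)^2\big).
\]
In particular, $\beta_1^{-1}H^*(BP_*)$ is not a finitely generated ring.
\end{corollary}

So the literal analogue of the Andrews--Miller theorem fails at every odd prime, and Theorem \ref{main} is a finitely generated replacement for it. We do not obtain a complete calculation of the $\beta_1$-localization: we determine neither the torsion submodule in Corollary \ref{beta} nor the degrees of a basis for the free summand.

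The proof of Theorem \ref{main} shows that the localization is supported at height $p-1$ alone. Formal $\Z_p[\zeta_p]$-modules rule out the other finite heights, and the relation $b_{10}b_{11}\cdots b_{1,p-1}=0$ rules out infinite height. We deduce this relation from Bott's theorem for $GL_{p+1}$. It implies that $b_{1j}$ is nilpotent for $j\geq1$. That statement is the first case of a conjecture of Palmieri (see \cite{Pal01,Pal26}), known at $p=3$ from a computation of Nakamura. We use it only as a lemma and claim no priority for it.

\subsection*{Outline}
Section \ref{sec:app} deduces Corollary \ref{beta} from the two theorems. Section \ref{sec:finite} proves the general part of Theorem \ref{main} and Corollary \ref{nilp}, and Section \ref{sec:kervaire} checks the hypotheses for the Kervaire classes. Section \ref{sec:CESS} proves Theorem \ref{infinite}, using a cobar identity established in the appendix.

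\section{Application: The $\beta_1$-periodic $E_2$ page}\label{sec:app}

Write $I_m=(p,v_1,\dots,v_{m-1})$ for $0\leq m\leq\infty$, so that $I_0=0$ and $H^*(BP_*/I_\infty)=\Ext_P(k,k)$. Put $C=(p-1)(p-2)$.

\begin{lemma}\label{line}
If $M$ is a comodule concentrated in degrees $\geq d$, then $H^*(M)$ vanishes in degrees $u<d-C$. The same holds for $\Ext_\Gamma(k,M)$ when $\Gamma$ is a quotient Hopf algebra of $P$ and $M$ is a $\Gamma$-comodule.
\end{lemma}

\begin{proof}
Filtering by powers of $I_\infty$ and then by degree reduces the first claim to the case of $\Ext_P(k,k)$. Its May $E_1$ page is $\Lambda(h_{ij})\otimes k[b_{ij}]$. Here $u(h_{10})=-C$, $u(b_{10})=0$, and all other generators have $u>0$. A quotient of $P$ has a May $E_1$ page on a subset of these generators.
\end{proof}

\begin{proof}[Proof of Corollary \ref{beta}]
By Theorem \ref{main}, $\lambda^{-1}\beta_1^{-1}H^*(BP_*)=\widehat H^*(\G;E_*)$. The classes $\beta_1$ and $\lambda$ are units of the same bidegrees as $\beta$ and $\Delta$. Hence this ring is free of rank $2^p$ over the graded field $k[\beta_1^{\pm1},\lambda^{\pm1}]$. Since $u(\lambda)>0$, its part in degrees $u\geq-C$ is finitely generated over the graded principal ideal domain $k[\beta_1^{\pm1},\lambda]$. By Lemma \ref{line}, this part contains the image of $\beta_1^{-1}H^*(BP_*)$. The image is therefore free of rank $2^p$, and it splits off.

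Let $r_m(N)$ be the rank over $k[\beta_1^{\pm1}]$ of $\beta_1^{-1}H^*(BP_*/I_m)$ in degrees $u\leq N$, so that $r=r_0$. Define $r'(N)$ in the same way for $b_{10}^{-1}\Ext_P(k,k[t_1^p])$. We use the following count. Suppose a free graded-commutative algebra has generators of positive degree, with a bounded number of them in each range $[p^i,p^{i+1})$. Then it has $\exp(O(\log^2N))$ monomials of degree $\leq N$. If it has polynomial generators of degree $\asymp p^i$ for all large $i$, the number is $\exp(\Theta(\log^2N))$. Theorem \ref{infinite} therefore gives
\begin{equation}\label{rprime}
\log r'(N)=\Theta(\log^2N).
\end{equation}

For the lower bound, consider the exact sequence
\[
H^{s,t-|v_m|}(BP_*/I_m)\to H^{s,t}(BP_*/I_m)\to H^{s,t}(BP_*/I_{m+1})\to H^{s+1,t-|v_m|}(BP_*/I_m).
\]
It gives $r_{m+1}(N)\leq2r_m(N)$. By Lemma \ref{line}, the middle map is an isomorphism in degrees $u\leq N$ once $|v_m|>N+C$, which happens after $O(\log N)$ steps. Hence $r_\infty(N)\leq N^{O(1)}r(N)$. Filtering $k[t_1^p]$ by degree gives $r'(N)\leq O(N)\,r_\infty(N)$. Now apply \eqref{rprime}.

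For the upper bound, note that $p\beta_1=0$ implies $r\leq r_1$. Filtering $BP_*/p$ as in Lemma \ref{line} shows that $r_1(N)$ is at most $r_\infty(N)$ times the number of monomials in $v_1,v_2,\dots$ of degree $\leq N+C$. Next use the Cartan--Eilenberg spectral sequence for $k[t_1^p]\to P\to P/(t_1^p)$. It shows that $r_\infty(N)$ is at most $r'(N)$ times the number of monomials with $u\leq N+C$ in
\[
\Ext_{k[t_1^p]}(k,k)=\Lambda(h_{1j}:j\geq1)\otimes k[b_{1j}:j\geq1].
\]
In both cases only finitely many filtrations occur in each degree $u$, so the spectral sequences still converge after inverting $\beta_1$. Both numbers of monomials are $\exp(O(\log^2N))$, and \eqref{rprime} completes the estimate.

Finally, suppose the ring had finitely many homogeneous generators. The monomials in the generators with $u\leq0$ would span a module of rank at most $r(0)<\infty$. Then $r(N)$ would grow at most polynomially, a contradiction.
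\end{proof}

\section{Localization at finite height}\label{sec:finite}

\subsection{Notation and preliminaries}
For $h\geq1$, let $S_h$ be the group of strict automorphisms of the Honda formal group of height $h$. We use three standard facts.
\begin{enumerate}
\item Morava's change of rings theorem (\cite[Chapter 6]{green}, \cite{Dev}) identifies $H^*(v_h^{-1}BP_*/I_h)$ with the cohomology of the extended stabilizer group of height $h$, with coefficients in $\F_{p^h}[w^{\pm1}]$, $|w|=2$. This ring embeds in $H^*(S_h;\F_{p^h})[w^{\pm1}]$. For $h=p-1$ it is $H^*(\G;E_*/\m)$.
\item A class of positive degree in $H^*(S_h;\F_{p^h})$ is nilpotent if its restriction to every elementary abelian $p$-subgroup is nilpotent \cite{Qui,Henn}. Since $S_h$ lies in a division algebra, the nontrivial such subgroups have order $p$. They exist only when $p-1$ divides $h$.
\item Every finitely presented comodule has a finite filtration whose quotients are suspensions of comodules $BP_*/I_m$ with $m<\infty$. The functor $E_*\otimes_{BP_*}-$ is exact on such comodules \cite{Lan}.
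\end{enumerate}

\subsection{Background: Farrell--Tate cohomology}
The ring map $H^s(\G;E_*)\to\widehat H^s(\G;E_*)$ is an isomorphism for $s$ greater than the virtual cohomological dimension $(p-1)^2$. By \cite{Sym} (see also \cite{BLLLSZ}),
\begin{equation}\label{FT}
\widehat H^*(\G;E_*)\cong k[\beta^{\pm1},\Delta^{\pm1}]\otimes\Lambda(\alpha,a_0,\dots,a_{p-2}).
\end{equation}
The generators have the bidegrees listed in Theorem \ref{main}, after multiplying the $a_i$ by suitable powers of $\Delta$. The bidegrees of $\beta$ and $\Delta$ are linearly independent, so every homogeneous element of \eqref{FT} is either a unit or nilpotent.

\subsection{The other finite heights}
The next lemma needs no assumption on the Thom reduction.

\begin{lemma}\label{other}
Let $x\in H^{s,t}(BP_*)$ with $s>0$. For every finite $h\neq p-1$, the image of $x$ in $H^*(v_h^{-1}BP_*/I_h)$ is nilpotent. Here $v_0=p$.
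\end{lemma}

\begin{proof}
For $h=0$ the image is zero. Classes of odd filtration square to zero, so we may assume that $s$ is even and $x\neq0$. Then $t=2e$ with $e>0$. By (1) and (2), it suffices to show that $x$ restricts to zero on each subgroup of $S_h$ of order $p$. We may assume $h=(p-1)f$ with $f\geq2$.

Let $A=\Z_p[\zeta_p]$, with uniformizer $\pi=\zeta_p-1$. Regard $x$ as a class in $H^s(\mathcal M_{\mathrm{fg}};\omega^{\otimes e})$. Suppose $F$ is a formal $A$-module over a $k$-algebra $R$, where $R$ is an $A$-algebra through $\pi\mapsto0$. Then $C_p=\langle\zeta_p\rangle$ acts on $F$, and acts trivially on $\omega_F$. So $x$ pulls back to
\[
\phi(F)\,b^{s/2}\in H^s(C_p;\omega_F^{\otimes e})=\omega_F^{\otimes e}\cdot b^{s/2},
\]
where $b$ generates $H^2(C_p;k)$. The section $\phi(F)$ is natural under base change and isomorphisms of formal $A$-modules. The coefficient of $X^p$ in $[\pi]_F(X)$ defines another natural section $\eta(F)\in\omega_F^{\otimes(p-1)}$.

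A subgroup of order $p$ in $S_h$ makes the Honda formal group into a formal $A$-module $F_0$ of $A$-height $f$ over $\bar k$. The restriction of $x$ to this subgroup is $\phi(F_0)b^{s/2}$. Since $f\geq2$, Drinfeld's deformation theory \cite{Dri} gives a deformation $F$ of $F_0$ over $\bar k[[z]]$ with $\eta(F)=z$ in a suitable coordinate. Its generic fiber has $A$-height one.

Over an algebraically closed extension of $\bar k$, all formal $A$-modules of $A$-height one are isomorphic to the base change of a single one defined over $\bar k$ \cite{Dri}. Hence $\phi^{p-1}=c\,\eta^{e}$ on the generic fiber for a constant $c\in\bar k$. This equation then holds over $\bar k[[z]]$. Setting $z=0$ and using $e>0$ gives $\phi(F_0)=0$.
\end{proof}

\subsection{Comparison: the sphere vs.\ the stabilizer group}
Fix $x$ as in Theorem \ref{main}, and consider the rings $R_m=x^{-1}H^*(BP_*/I_m)$. Since $H^*$ commutes with filtered colimits, Lemma \ref{other} says that
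\begin{equation}\label{vm}
v_m^{-1}R_m=0\qquad\text{for } m\neq p-1.
\end{equation}

\begin{lemma}\label{top}
We have $R_m=0$ for $m\geq p$, and $R_{p-1}\cong x^{-1}H^*(\G;E_*/\m)$.
\end{lemma}

\begin{proof}
We have $\Ext_P(k,k)=\operatorname{colim}_m H^*(BP_*/I_m)$. As $\rho(x)$ is nilpotent, it follows that $R_m=0$ for all large $m$. If $R_{m+1}=0$, the long exact sequence associated to
\begin{equation}\label{ses}
0\to BP_*/I_m\xrightarrow{v_m}BP_*/I_m\to BP_*/I_{m+1}\to0
\end{equation}
shows that $v_m$ is invertible in $R_m$. Descending induction and \eqref{vm} give $R_m=0$ for $m\geq p$. One further step gives $R_{p-1}=x^{-1}H^*(v_{p-1}^{-1}BP_*/I_{p-1})$, and we apply (1).
\end{proof}

\begin{proof}[Proof of the first two assertions of Theorem \ref{main}]
For a finitely presented comodule $M$, there is a natural map from the cobar complex of $M$ to the continuous cochain complex of $\G$ with coefficients in $E_*\otimes_{BP_*}M$. It is linear over the cobar complex of $BP_*$. Let $K(M)$ be the cohomology of its mapping cone, localized at $x$.

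Both complexes are exact functors of $M$. For the second, this follows from (3) and the fact that surjections of profinite groups have continuous sections. Thus $K$ takes short exact sequences to long exact sequences. By (3), it suffices to prove that $K(BP_*/I_m)=0$ for all finite $m$.

For $m\geq p-1$ this is Lemma \ref{top}, since $E_*/I_m=0$ when $m\geq p$. Now let $m<p-1$, and assume $K(BP_*/I_{m+1})=0$. By \eqref{ses}, $v_m$ acts bijectively on $K(BP_*/I_m)$. On the other hand, \eqref{vm} gives $v_m^N=0$ in $R_m$ for some $N$. Both $R_m$ and $x^{-1}H^*(\G;E_*/I_m)$ are $R_m$-modules, so $v_m^{2N}$ annihilates $K(BP_*/I_m)$. Hence $K(BP_*/I_m)=0$. This proves the first assertion.

Since $x$ has positive filtration, we now have
\[
x^{-1}H^*(BP_*)\cong x^{-1}H^*(\G;E_*)\cong x^{-1}\widehat H^*(\G;E_*).
\]
If $x$ is not nilpotent, this ring is nonzero. Then the image of $x$ in \eqref{FT} is not nilpotent, so it is a unit.
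\end{proof}

\begin{proof}[Proof of Corollary \ref{nilp}]
One direction is clear. If $\rho(x)$ is nilpotent and $x$ is not, then $x$ maps to a unit of $\widehat H^*(\G;E_*)$. It therefore maps to a unit of the nonzero ring $\widehat H^*(C_p;E_*/\m)$, so its image in $H^*(C_p;E_*/\m)$ is not nilpotent.
\end{proof}

\section{The Kervaire classes}\label{sec:kervaire}

The coproduct on $P$ is $\Delta t_m=\sum_it_i\otimes t_{m-i}^{p^i}$, where $t_0=1$. For a primitive element $y$ of a commutative Hopf algebra over $k$, let $b(y)$ be the class of the cocycle
\[
\sum_{0<i<p}\tfrac1p\tbinom pi\,[y^i|y^{p-i}].
\]
Thus $b_{1j}=b(t_1^{p^j})$. The congruence $(y+y')^{p^{j+1}}\equiv(y^{p^j}+y'^{p^j})^p \pmod{p^2}$ shows that $\theta_j$ reduces to $\pm b_{1j}$ modulo $p$.

\subsection{A relation from Bott's theorem}
The following argument uses the standard method of computing the cohomology of a Borel subgroup by inducing to the reductive group \cite[II.4]{Jan}.

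\begin{proposition}\label{bott}
In $\Ext_P(k,k)$ we have $b_{10}b_{11}\cdots b_{1,p-1}=0$.
\end{proposition}

\begin{proof}
Let $G=GL_{p+1}$, with rows and columns numbered $0,\dots,p$. Let $B$ be the upper triangular subgroup and $U$ its unipotent radical, with coordinates $y_{ij}$ for $i<j$. The assignment $y_{ij}\mapsto t_{j-i}^{p^i}$ is a Hopf algebra map $k[U]\to P$, because
\[
\Delta(t_{j-i}^{p^i})=\sum_{i\leq l\leq j}t_{l-i}^{p^i}\otimes t_{j-l}^{p^l}.
\]
It sends $b(y_{i,i+1})$ to $b_{1i}$. So it suffices to show that the class
\[
z=\prod_{i=0}^{p-1}b(y_{i,i+1})\in H^{2p}(U;k)
\]
is zero.

As in \cite{Jan}, declare the roots of $B$ to be negative. The functions $y_{i,i+1}$ then have the simple roots as their weights under the diagonal torus. Hence $z$ has weight $p\gamma$, where $\gamma$ is the highest root. The weight $p\gamma$ part of $H^*(U;k)$ is $H^*(B;k_{-p\gamma})$.

Let $\delta$ be half the sum of the positive roots. Then $\langle\delta,\gamma^\vee\rangle=p$. This has two consequences. First, $0$ lies in the closure of the bottom alcove: $0\leq\langle\delta,\sigma^\vee\rangle\leq p$ for all positive roots $\sigma$. Second, $s_\gamma(\delta)-\delta=-p\gamma$, where the reflection $s_\gamma$ has length $2p-1$.

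Bott's theorem holds in characteristic $p$ for dominant weights in the closure of the bottom alcove \cite[II.5.5]{Jan}. It says that $R^i\mathrm{ind}_B^G(k_{-p\gamma})$ is $k$ for $i=2p-1$ and is zero otherwise. We also have $H^a(G;k)=0$ for $a>0$ \cite[II.4.11]{Jan}. The spectral sequence
\[
H^a(G;R^i\mathrm{ind}_B^G(k_{-p\gamma}))\Longrightarrow H^{a+i}(B;k_{-p\gamma})
\]
now shows that $H^*(B;k_{-p\gamma})$ is concentrated in degree $2p-1$. Therefore $z=0$.
\end{proof}

\subsection{Checking the hypotheses}

\begin{lemma}\label{bnil}
For $j\geq1$, the class $b_{1j}\in\Ext_P(k,k)$ is nilpotent.
\end{lemma}

\begin{proof}
The coproduct of $t_2^{p^j}$ gives $h_{1j}h_{1,j+1}=0$ for $j\geq0$. Apply the algebraic Steenrod operation $\beta P^0$, and then $\beta P^1$ \cite[A1.5]{green}. The Cartan formula gives, in turn,
\[
b_{1j}h_{1,j+2}=\pm h_{1,j+1}b_{1,j+1},\qquad
b_{1j}^p\,b_{1,j+2}=\pm b_{1,j+1}^{p+1}.
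\]
These are the standard relations used in \cite{Rav78}.

Let $\mathfrak p$ be a prime ideal of the commutative subring generated by the $b_{1j}$. By Proposition \ref{bott}, $\mathfrak p$ contains some $b_{1i}$. The second relation shows that $b_{1j}\in\mathfrak p$ implies $b_{1,j+1}\in\mathfrak p$ for $j\geq0$, and implies $b_{1,j-1}\in\mathfrak p$ for $j\geq2$. Hence $\mathfrak p$ contains $b_{1j}$ for every $j\geq1$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
By Lemma \ref{bnil}, $\rho(\theta_j)$ is nilpotent for $j\geq1$. To see that $\theta_j$ is not nilpotent, we recall the argument of \cite{Rav78}. If $\zeta\in S_{p-1}$ has order $p$, then $\zeta-1$ has valuation $1/(p-1)$, so it is a uniformizer of the division algebra. Thus $t_1$ restricts to a nonzero homomorphism on $\langle\zeta\rangle$. Consequently $\theta_j$ restricts to a unit multiple of the polynomial generator of $H^*(C_p;E_*/\m)$. The explicit form of the localization now follows from \eqref{FT}.
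\end{proof}

\begin{remark}
Since $p\theta_1=0$, some $p$-power of $\theta_1$ survives to any given page of the Adams--Novikov spectral sequence. The whole spectral sequence can therefore be localized at $\theta_1$, page by page. Theorem \ref{main} identifies the result with the corresponding localization of the descent spectral sequence for the $K(p-1)$-local sphere, which is studied in \cite{BLLLSZ}.
\end{remark}

\section{The Cartan--Eilenberg spectral sequence at infinite height}\label{sec:CESS}

Let $\Gamma=P/(t_1^p)$. By change of rings, $\Ext_P(k,k[t_1^p])=\Ext_\Gamma(k,k)$. We use the extension of Hopf algebras
\[
\Phi=k[t_m^{p^2}:m\geq2]\longrightarrow\Gamma\longrightarrow\Sigma=\Gamma/(t_m^{p^2}:m\geq2).
\]
The plan is to compute $\Ext_\Sigma(k,k)$, and then to show that it becomes an extended $\Phi$-comodule when $b_{10}$ is inverted.

In the appendix we define cochains $c_m\in P\otimes P$ for $m\geq1$. Modulo $t_1,\dots,t_{m-1}$, the cochain $c_m$ is the standard representative of $b(t_m)$. In the cobar complex of $P$ they satisfy
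\begin{equation}\label{dc}
dc_m=\sum_{0<i<m}\Big(c_i\otimes t_{m-i}^{p^{i+1}}-t_i^p\otimes c_{m-i}^{p^i}\Big).
\end{equation}

\subsection{The cohomology of $\Sigma$}
In $\Sigma$ we have
\[
\Delta t_m=t_m\otimes1+t_1\otimes t_{m-1}^p+1\otimes t_m\qquad(m\geq2),
\]
and $t_m^p$ is primitive. Put $b_{m1}=b(t_m^p)$ for $m\geq2$. The right side of \eqref{dc} vanishes in $\Sigma$, so $c_m$ defines a class $b_{m0}\in\Ext^2_\Sigma(k,k)$. For $m=1$ this is $b_{10}$.

\begin{lemma}\label{sigma}
There is an isomorphism
\[
\Ext_\Sigma(k,k)\cong\Ext_D(k,\Lambda)\otimes k[b_{m0},b_{m1}:m\geq2]
\]
of modules over $k[b_{10}]\otimes k[b_{m0},b_{m1}:m\geq2]$.
\end{lemma}

\begin{proof}
Put $\Sigma'=\Sigma/(t_1)$. It is primitively generated, and
\[
\Ext_{\Sigma'}(k,k)=\Lambda\otimes k[b_{m0},b_{m1}:m\geq2],\qquad h_{mi}=[t_m^{p^i}].
\]
The group $\Spec\Sigma$ is the semidirect product $\Spec\Sigma'\rtimes\Spec D$. Up to the sign convention for conjugation, $\Spec D$ acts by $t_{m+1}\mapsto t_{m+1}+t_1t_m^p$ for $m\geq2$, and it fixes $t_2$. Hence $\Ext_\Sigma(k,k)$ is the hypercohomology of $\Spec D$ with coefficients in the cobar complex of $\Sigma'$.

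The primitives of $\Sigma'$ form the direct sum of the $D$-comodules $k\{t_2\}$ and $k\{t_{m+1},t_m^p\}$ for $m\geq2$. Each summand has dimension at most two. Since $p$ is odd, antisymmetrization embeds the exterior algebra of each summand equivariantly in the cobar cocycles. Concatenating in a fixed order gives an equivariant chain map from $\Lambda$, with zero differential, to the cobar complex of $\Sigma'$. It induces the evident inclusion on cohomology.

We obtain a map $\Ext_D(k,\Lambda)\to\Ext_\Sigma(k,k)$. Extend it linearly over the classes $b_{m0}$ and $b_{m1}$ constructed above. The resulting map is filtered, and it induces an isomorphism onto the $E_2$ page of the Cartan--Eilenberg spectral sequence for $D\to\Sigma\to\Sigma'$. So that spectral sequence collapses, and the map is an isomorphism.
\end{proof}

\subsection{The coaction of $\Phi$}
Filter the cobar complex of $\Gamma$ by the number of tensor factors that lie in $\ker(\Gamma\to\Sigma)$. From $E_1$ on, this filtration gives the Cartan--Eilenberg spectral sequence; see \cite[A1.3.16]{green} and \cite[Theorem 1.1]{Bel1}. Its $E_1$ page is the cobar complex
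\[
E_1^{a,*}=\Ext_\Sigma(k,k)\otimes\overline\Phi^{\otimes a}
\]
of the right $\Phi$-comodule algebra $\Ext_\Sigma(k,k)$.

Consider \eqref{dc} over $\Gamma$. The term $t_i^p\otimes c_{m-i}^{p^i}$ is zero for $i=1$ and has filtration at least two for $i\geq2$. Reading off $d_1$, we find that the coaction satisfies
\begin{equation}\label{coact}
\psi(b_{m0})=\sum_{i=1}^m b_{i0}\otimes t_{m-i}^{p^{i+1}},
\end{equation}
where $t_1^p=0$. In particular, $b_{10}$ and $b_{20}$ are primitive.

\begin{proof}[Proof of Theorem \ref{infinite}]
Put $L=b_{10}^{-1}\Ext_\Sigma(k,k)$. By Lemma \ref{sigma} and \eqref{coact}, $L$ contains the comodule subalgebra $R=k[b_{10}^{\pm1},b_{20},b_{30},\dots]$. Let $J=(b_{m0}:m\geq3)\subset R$, and consider the map of comodule algebras
\[
R\xrightarrow{\ \psi\ }R\otimes\Phi\longrightarrow(R/J)\otimes\Phi,
\]
where the target has the extended coaction. It fixes $b_{10}$ and $b_{20}$, and it sends
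\[
b_{m+1,0}\longmapsto b_{10}\otimes t_m^{p^2}+b_{20}\otimes t_{m-1}^{p^3}\qquad(m\geq2).
\]
These formulas are triangular and $b_{10}$ is invertible. So the map is an isomorphism, and it identifies $J$ with $(R/J)\otimes\overline\Phi$.

Inverting this isomorphism gives a comodule algebra map $\Phi\to R$, which makes $L$ a Hopf module over $\Phi$. By the fundamental theorem of Hopf modules, $L$ is an extended comodule whose primitives are isomorphic to $L/\overline\Phi L=L/JL$. The localized $E_2$ page is therefore concentrated in filtration zero, where Lemma \ref{sigma} identifies it as
\[
L/JL\cong b_{10}^{-1}\Ext_D(k,\Lambda)\otimes k[b_{20}]\otimes k[b_{m1}:m\geq2].
\]

It remains to check convergence after localization. By Lemma \ref{line}, $E_1^{a,*}$ lies in degrees
\[
u\geq-C+a\big(2p^2(p^2-1)-p(p-1)\big).
\]
So only finitely many filtrations contribute to each degree $u$, and this bound is independent of $s$. Multiplication by $b_{10}$ preserves $u$. Hence the localized spectral sequence converges to $b_{10}^{-1}\Ext_\Gamma(k,k)$.
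\end{proof}

\section*{Appendix: The cochains $c_m$}

We prove \eqref{dc}, which is a form of the classical formula for the coboundary of $b_{m0}$ (compare \cite[\S4.3]{green}). Consider the integral polynomial
\[
W(y_0,\dots,y_m)=\frac1p\Big(\big(\textstyle\sum_iy_i\big)^p-\sum_iy_i^p\Big).
\]
It is symmetric and homogeneous of degree $p$. For a doubly indexed family it satisfies
\begin{equation}\label{assoc}\tag{A.1}
W\big((y_{ij})_{i,j}\big)=W\Big(\big(\textstyle\sum_jy_{ij}\big)_i\Big)+\sum_iW\big((y_{ij})_j\big).
\end{equation}
Define
\[
c_m=W\big((t_i\otimes t_{m-i}^{p^i})_{0\leq i\leq m}\big)\in P\otimes P,
\]
so that $c_0=0$. Every monomial of $W$ involves at least two variables, so $c_m$ is a normalized cochain. Modulo $t_1,\dots,t_{m-1}$ it is $W(t_m\otimes1,1\otimes t_m)$, the standard representative of $b(t_m)$.

Apply \eqref{assoc} to the family $t_a\otimes t_b^{p^a}\otimes t_c^{p^{a+b}}$ with $a+b+c=m$. Grouping the terms by $i=a+b$ gives
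\[
(\Delta\otimes1)c_m+\sum_{i=1}^mc_i\otimes t_{m-i}^{p^{i+1}}.
\]
Grouping them by $i=a$, and using that we are in characteristic $p$, gives
\[
(1\otimes\Delta)c_m+\sum_{i=0}^{m-1}t_i^p\otimes c_{m-i}^{p^i}.
\]
These two expressions are equal. Since
\[
dc_m=1\otimes c_m-(\Delta\otimes1)c_m+(1\otimes\Delta)c_m-c_m\otimes1,
\]
this is exactly \eqref{dc}.

\end{document}
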